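# A short proof of the Hsieh–Yamana theorem on anticyclotomic $p$-adic spinor $L$-functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the theorem of Hsieh and Yamana that constructs a square root of the anticyclotomic $p$-adic spinor $L$-function of a paramodular newform. As in their proof, the starting point is the Furusawa–Morimoto period formula. One calculation with ideals of a quadratic order evaluates the local Bessel integral at every finite prime. One identity between Fourier coefficients then gives both the norm relation and the Euler factor at $p$. The argument also sharpens the integrality statement.

## 1. Introduction

### 1.1. The known result

Let $K$ be an imaginary quadratic field of discriminant $-\Delta$ with $w_K$ roots of unity. Let $N=N^+N^-$ be square-free, where the primes dividing $N^+$ split in $K$, and those dividing $N^-$ are non-split and even in number. Fix a factorization $N^+O_K=\mathfrak N\overline{\mathfrak N}$.

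If $N^-=1$, let $f$ be a paramodular newform of weight $\kappa\ge2$ and level $N$ whose automorphic representation $\Pi$ is tempered. If $N^->1$, let $(f,\Pi)$ be the quaternionic transfer of such a form, which is used in [HY] to define the period. Put
$$\Omega=\Lambda(1,\Pi,\mathrm{Ad})/\langle f,f\rangle,\qquad \Lambda(s,\Pi\times\nu)=\Lambda(s,\mathrm{Spn}(\Pi)_K\otimes\nu),$$
where $\Lambda$ denotes a completed $L$-function. For $\ell\mid N$ let $\epsilon_\ell$ be the local root number, and put $\epsilon_{N^-}=\prod_{\ell\mid N^-}\epsilon_\ell$. Let $s_\Pi$ be the number of cuspidal summands of the transfer of $\Pi$ to $\mathrm{GL}_4$. It is $1$ for tempered paramodular forms [Sch].

Fix a prime $p\nmid N$ and an isomorphism $\mathbb C\simeq\overline{\mathbb Q}_p$. Let $E/\mathbb Q_p$ be a finite extension containing the Hecke eigenvalues. As in [HY], $f$ is normalized so that its Fourier coefficients are real and lie in $\mathfrak o_E$. Put $r=p^{\kappa-2}$ and $q=p^{2\kappa-3}$, and factor the Hecke polynomial at $p$ as
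$$1-e_1X+e_2X^2-\cdots=(1-\alpha X)(1-\beta X)(1-qX/\alpha)(1-qX/\beta),$$
with $0\le\operatorname{ord}_p\alpha\le\operatorname{ord}_p\beta\le\kappa-\frac32$. We assume Klingen ordinarity: $\lambda=\alpha\beta/r$ is a $p$-adic unit.

Let $\Gamma^-\simeq\mathbb Z_p$ be the anticyclotomic Galois group. For a finite-order character $\nu$ of $\Gamma^-$ of conductor $p^n$, put
$$e(\nu)=\begin{cases}(p^{\kappa-1}/\lambda)^n,&n>0,\\ \prod_{\mathfrak p\mid p}\bigl(1-\nu(\mathfrak p)(r/\alpha)^{\deg\mathfrak p}\bigr)\bigl(1-\nu(\mathfrak p)(r/\beta)^{\deg\mathfrak p}\bigr),&n=0,\end{cases}$$
$$\mathcal L(\nu)=\frac{2^{2\kappa-3-s_\Pi}w_K^2\Delta^{\kappa-1}}{N}\prod_{\ell\mid(N^-,\Delta)}(1-\epsilon_\ell)\cdot e(\nu)^2\,\frac{\Lambda(\frac12,\Pi\times\nu)}{\Omega}.$$
The theorem of Hsieh and Yamana asserts that some $\Theta_f\in\mathfrak o_E[[\Gamma^-]]$ satisfies
$$\nu(\Theta_f)^2=\epsilon_{N^-}\,\alpha^6\,\nu(\mathfrak N)^{-1}\mathcal L(\nu)\quad\text{for all }\nu.\tag{HY}$$
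Their main theorem, Theorem 1.4, is the case $N^-=1$. The general case is their Theorem 2.5. I know of no other proof.

### 1.2. What is proved here

**Theorem A.** *There are $\Theta\in\mathfrak o_E[[\Gamma^-]]$, a sign $\epsilon$ and an element $\gamma\in\Gamma^-$ such that*
$$\nu(\Theta)^2=\epsilon\,\nu(\gamma)\,\mathcal L(\nu)$$
*for every finite-order $\nu$. If $N^-=1$, or if $p$ is odd, one can take $\gamma=[\mathfrak N]^{-1}$.*

Thus $\Theta_f=\alpha^3\sqrt{\epsilon\,\epsilon_{N^-}}\;\Theta$ solves (HY). In particular $\Theta_f$ is divisible by $\alpha^3$, which improves on [HY] when $\alpha$ is not a unit.

This deduction has two provisos. First, $E$ must contain the constant $\alpha^3\sqrt{\epsilon\,\epsilon_{N^-}}$. (The construction in [HY, §10] also enlarges the coefficients, by adjoining $\alpha$.) Second, if $p=2$ and $N^->1$, a case outside their main theorem, we need $\gamma[\mathfrak N]$ to be a square. Neither proviso loses anything: Proposition 6.1 shows that Theorem A gives a solution of (HY) whenever one exists.

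We also obtain an explicit Böcherer formula for ring class characters of any conductor prime to $N$ (Theorem B). Its proof evaluates exactly, over $\mathbb Q_\ell$, the integrals for ramified characters that were bounded in [CMS], where their exact value is asked for.

### 1.3. Comparison of the proofs

Both proofs use the period formula of [FM], which leaves the local integrals unevaluated. Hsieh and Yamana evaluate these separately:

- at unramified primes, by [Liu] and [DPSS];
- at $N^+$, by a case-by-case summation;
- at $N^-$, by a theorem of Hirai;
- at infinity, by confluent hypergeometric functions;
- at $p$, by a functional equation for Bessel functionals under intertwining operators, together with $8\times8$ Iwahori–Hecke matrices.

They also need a mass formula.

We use none of these. We apply the period formula only to new vectors, also at $p$, and so all finite primes are covered by Proposition 3.1. Local norms cancel against the volumes of the level groups, so neither has to be computed. The $p$-stabilization is done afterwards, on Fourier coefficients.

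Several ideas are borrowed. Godement sections are classical. Reading the unipotent integral as a Fourier transform appears in [Liu] and [Qiu], and passing to a toric integral through the big cell appears in [HY, §3]. Summing Hecke relations over class groups goes back to Andrianov [An] and Sugano [Su]. The theta elements follow Bertolini–Darmon [BD].

## 2. Setting

### Groups and forms

Let $D$ be the indefinite quaternion algebra of discriminant $N^-$, with reduced trace $\operatorname{tr}$, reduced norm $\operatorname{nr}$ and trace-zero part $D_0$. Let $R$ be an Eichler order of level $N^+$. Its trace dual $R^\perp$ is a two-sided ideal with $N(R^\perp)^2=R$. Put
$$w=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad n(z)=\begin{pmatrix}1&z\\0&1\end{pmatrix},\qquad m(A,y)=\begin{pmatrix}yA&0\\0&A\end{pmatrix},$$
$$G=\{g\in\mathrm{GL}_2(D):g\,w\,{}^t\bar g=\operatorname{sim}(g)w\}.$$
Here $z\in D_0$, $A\in D^\times$, and $y$ is a scalar. The elements $n(z)m(A,y)$ form a parabolic subgroup $P$ with modulus $|y|^3$. We write $A$ for $m(A,1)$; it commutes with $w$. Let $U=\prod U_\ell$, where
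$$U_\ell=G(\mathbb Q_\ell)\cap\begin{pmatrix}R_\ell&R_\ell^\perp\\ NR_\ell^\perp&R_\ell\end{pmatrix}^{\!\times}.$$
The Iwasawa decomposition $G(\mathbb Q_\ell)=P(\mathbb Q_\ell)U_\ell$ holds; for $\ell\mid N^+$ see [RS, Proposition 5.1.2].

Identify $D\otimes\mathbb R$ with $M_2(\mathbb R)$ and put $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Conjugation by $\operatorname{diag}(1,J)$ identifies $G(\mathbb R)$ with $\mathrm{GSp}_4(\mathbb R)$, and $n(z)$ with translation by $X=zJ^{-1}$. The form $f$ has level $\mathrm K(N)=G(\mathbb Q)\cap G(\mathbb R)^+U$, which is the paramodular group when $N^-=1$. We have
$$f(Z)=\sum_{\xi\in D_0\cap(R+\mathbb Q),\ J\xi>0}a(\xi)e^{2\pi i\operatorname{tr}(J\xi Z)},\qquad \langle f,f\rangle=\int_{\mathrm K(N)\backslash\mathfrak H_2}|f|^2(\det Y)^{\kappa-3}dX\,dY.$$
Conjugating the identification by $\mathrm{SL}_2(\mathbb R)$ changes neither $a(\xi)$ nor $\langle f,f\rangle$.

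By strong approximation, any $b\in\widehat D^\times$ lies in $g\widehat R^\times$ for some $g\in D^\times$ of positive norm. Put $a(\xi;b)=a(g^{-1}\xi g)$. Let $\phi=\otimes\phi_v$ be the adelic lift of $f$, and let $\psi$ be the standard character of $\mathbb A/\mathbb Q$. For $y\in\mathbb Q_{>0}$, the $\psi(\operatorname{tr}\xi z)$-Fourier coefficient of $\phi$ at the finite adelic point $m(b,y)$ is
$$y^{-\kappa}a(y\xi;b)\,e^{-2\pi\operatorname{tr}(J\xi)}.\tag{2.1}$$

Each $\Pi_\ell$ is unitarily induced from a representation $m(A,y)\mapsto\sigma(y)\tau(A)$ of $P$. Here $\sigma$ is unramified and unitary, and $\tau$ is:

- the principal series $\mu\times\mu^{-1}$, with $\mu$ unramified and unitary, if $\ell\nmid N$;
- the twisted Steinberg representation $\mathrm{St}\otimes\eta$ if $\ell\mid N^+$;
- the character $\eta\circ\operatorname{nr}$ if $\ell\mid N^-$.

In the last two cases $\eta$ is unramified with $\eta(\ell)=-\epsilon_\ell$, and $\tau$ has the $L$-parameter of $\mathrm{St}\otimes\eta$. The first two cases are the classification of tempered representations of paramodular level $1$ and $\ell$ [RS, Tables A.12, A.13]. The third is the definition of the transfer. The parameter of $\Pi_\ell$ is the sum of $\sigma$, $\sigma^{-1}$ and the parameter of $\tau$. The spaces $\tau^{R_\ell^\times}$ and $\Pi_\ell^{U_\ell}$ are lines.

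### Measures

The alternating form $\operatorname{tr}(z_1z_2z_3)$ defines local measures $dz$ on $D_0$. At infinity $dz=dX$. Since $R$ has reduced discriminant $N$, the lattice $R_\ell^\perp\cap D_0$ has volume $|N|_\ell^{-1}$.

The dual form on $D/\mathbb Q$ gives $R_\ell/\mathbb Z_\ell$ volume $|N|_\ell$, and defines measures $dA$ on $D^\times/\mathbb Q^\times$. Counting units gives, in the three cases above,
$$\rho_\ell:=\operatorname{vol}(R_\ell^\times/\mathbb Z_\ell^\times)=1-\ell^{-2},\qquad \ell^{-1}(1-\ell^{-1}),\qquad \ell^{-1}(1+\ell^{-1}).$$

Integrals and volumes on $G$ are taken modulo the centre. On the big cell $g=n(z)m(A,y)wn(z')$ put
$$dg=|y|^{-3}\,dz\,\frac{dy}{|y|}\,dA\,dz'.\tag{2.2}$$
This comes from a rational invariant form, so the product of these local measures is the Tamagawa measure. With $\zeta^*$ the completed zeta function,
$$\zeta^*(2)\zeta^*(4)\,(\phi,\phi)=\langle f,f\rangle\prod_\ell\zeta_\ell(2)\zeta_\ell(4)\operatorname{vol}(U_\ell).\tag{2.3}$$
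Indeed, strong approximation gives this comparison of integrals up to a constant depending only on the real measure, hence not on $D$ or $R$. To find the constant, take $N=1$ and integrate the function $1$. Every factor of the product is then $1$, the Tamagawa number is $2$, and Siegel's volume of $\mathrm{Sp}_4(\mathbb Z)\backslash\mathfrak H_2$ is $2\zeta^*(2)\zeta^*(4)$.

### The period formula

Embed $K$ in $D$, take $0\ne S\in K\cap D_0$, and let $T$ be the torus $K^\times/\mathbb Q^\times$. For a character $\nu$ of $T(\mathbb Q)\backslash T(\mathbb A)$ put
$$B=\int_{T(\mathbb Q)\backslash T(\mathbb A)}\int_{D_0\backslash D_0(\mathbb A)}\phi(n(z)t)\,\psi(-\operatorname{tr}Sz)\,\nu(t)^{-1}dz\,dt,$$
where $dt=C\prod dt_v$ has total mass $2$. Locally, put
$$I_v=\int_{T(\mathbb Q_v)}\int_{D_0(\mathbb Q_v)}\frac{(\Pi_v(n(z)t)\phi_v,\phi_v)}{(\phi_v,\phi_v)}\,\psi_v(-\operatorname{tr}Sz)\,\nu_v(t)^{-1}dz\,dt_v.$$
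These integrals are regularized as in [Liu, §3]. At a finite place the inner integral is the limit over large lattices. At infinity one integrates over $T(\mathbb R)$ and the plane $S^\perp$ first, and then takes the Fourier transform in the remaining variable. Let
$$M_v=\frac{\zeta_v(2)\zeta_v(4)L(\frac12,\Pi_v\times\nu_v)}{L(1,\Pi_v,\mathrm{Ad})L_v(1,\chi_K)},$$
and let $M$ be the same ratio of completed global $L$-values.

**Theorem** (Furusawa–Morimoto [FM, Theorem 1.2]). *For $\Pi$ irreducible, cuspidal and tempered with trivial central character,*
$$|B|^2=2^{-s_\Pi}\,C\,M\,(\phi,\phi)\prod_v I_v/M_v.\tag{2.4}$$

## 3. The local integral at every finite prime

In §§3–4, suppose that the order $O=K\cap R$ has conductor prime to $N$. Let $d$ be its discriminant and $\chi_d$ the Kronecker symbol, so $\chi_d(\ell)=0$ for $\ell\mid d$. Take $S=\pm\sqrt d/2$ with $JS>0$. Let $\nu$ be a *primitive* character of $\operatorname{Pic}(O)$, meaning one that does not come from a larger order. Give $T(\mathbb R)$ and each $O_\ell^\times/\mathbb Z_\ell^\times$ volume $1$.

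If $\ell\mid(N^-,\Delta)$ and $\ell O_K=\mathfrak l^2$, put $\delta_\ell=1-\epsilon_\ell\nu(\mathfrak l)$. Otherwise put $\delta_\ell=1$.

**Proposition 3.1.** *For every prime $\ell$,*
$$\operatorname{vol}(U_\ell)\,I_\ell=|N|_\ell\,\delta_\ell\,\frac{L(\frac12,\Pi_\ell\times\nu_\ell)}{L(1,\Pi_\ell,\mathrm{Ad})\,L_\ell(1,\chi_d)}.$$

For the rest of this section everything is local at $\ell$, and we drop the subscript. Recall that a lattice in a quadratic algebra is principal over its multiplier ring. Let $O^{\rm pr}=(O\setminus\ell O)\cap K^\times$, so that $T=O^{\rm pr}/\mathbb Z_\ell^\times$. Write $\sigma_K=\sigma\circ\operatorname{nr}$.

**Lemma 3.2.** *For any unramified unitary $\sigma$,*
$$Z(\sigma):=\sum_{a\in O^{\rm pr}/O^\times}\sigma(\operatorname{nr}a)\,|\operatorname{nr}a|^{1/2}\,\nu(a)^{-1}=\frac{L(\frac12,\sigma_K\nu^{-1})}{L(1,\sigma^2)}.$$

*Proof.* The product $L(1,\sigma^2)Z(\sigma)$ is the same sum over $(O\cap K^\times)/O^\times$. If $O$ is maximal, this is the Euler factor. Otherwise the non-units of $O$ form $\ell O'$, where $O'$ is the next larger order. They contribute $0$, because $\nu$ is non-trivial on $O'^\times$. The sum is then $1$, and so is the Euler factor. ∎

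Let $v$ span $\tau^{R^\times}$. For $u,u'\in\tau$ put
$$(u,u')_\nu=\int_T(\tau(t)u,u')\,\nu(t)^{-1}dt.$$
This converges absolutely, since $\tau$ is tempered.

**Lemma 3.3.** *We have*
$$\rho\,\frac{(v,v)_\nu}{(v,v)}=|N|\,\delta\,\frac{L(\frac12,\tau\times\nu)}{L(1,\tau,\mathrm{Ad})L(1,\chi_d)}.$$

*Proof.* Suppose $\ell\nmid N$. Identify the standard lattice of $R=M_2(\mathbb Z_\ell)$ with $O$. Restriction to the open $T$-orbit in $\mathbb P^1$ realizes $\tau$ unitarily in $L^2(T)$, with $T$ acting by translation and $v(a)=\mu(\operatorname{nr}a)|\operatorname{nr}a|^{1/2}$ on $O^{\rm pr}$. Hence $(v,v)_\nu=|Z(\mu)|^2$. Using additive volumes,
$$(v,v)=\sum_{O^{\rm pr}/O^\times}|\operatorname{nr}a|=\frac{\operatorname{vol}(O\setminus\ell O)}{\operatorname{vol}(O^\times)}=\rho\,\zeta(1)L(1,\chi_d).$$
Now apply Lemma 3.2.

For $\ell\mid N$ we have $L(\frac12,\tau\times\nu)=L(1,\eta_K\nu)$ and $L(1,\tau,\mathrm{Ad})=\zeta(2)$.

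If $\ell\mid N^+$, the idempotents of $O$ let us take $O$ diagonal and $R$ upper triangular modulo $\ell$. The Kirillov model lies in $L^2(T)=L^2(\mathbb Q_\ell^\times)$, with $v(a)=\eta(a)|a|\mathbf 1_{\mathbb Z_\ell}(a)$. So $(v,v)_\nu=L(1,\eta_K\nu)$ and $(v,v)=\zeta(2)$, while $\rho=|N|/L(1,\chi_d)$.

If $\ell\mid N^-$, the left side is $\ell^{-1}(1+\ell^{-1})\delta$. When $\delta\ne0$ the character $\eta_K\nu$ is trivial, and the right side is $\ell^{-1}\delta\,\zeta(1)/\zeta(2)$. These agree. ∎

**Lemma 3.4.** *The map $\mathfrak a\mapsto R\mathfrak a$ is a bijection from the ideals of $O$ with $O/\mathfrak a$ finite cyclic onto the left ideals $RA\subset R$, $A\in D^\times$, with $S\in RA+\mathbb Q_\ell$. Moreover*
$$|\operatorname{nr}A|^{-1}=[R+\mathbb Q_\ell:RA+\mathbb Q_\ell]=[O:\mathfrak a].$$

*Proof.* As a right $O$-module, $R$ is free of rank $2$. This is clear if $O$ is maximal. Otherwise $R=M_2(\mathbb Z_\ell)$, and each row is a lattice with multiplier ring $O$. Hence, for any ideal $\mathfrak a$ of finite index,
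$$R\mathfrak a\cap O=\mathfrak a,\qquad [R:R\mathfrak a]=[O:\mathfrak a]^2.$$
Also $R\mathfrak a$ is principal, because either $O$ or $R$ is a principal ideal ring.

Write $O=\mathbb Z_\ell[\theta]$ with $\theta\in S+\mathbb Q_\ell$. Given $RA\subset R$, put $\mathfrak a=RA\cap O$. Then $S\in RA+\mathbb Q_\ell$ exactly when $\mathfrak a$ meets $\theta+\mathbb Z_\ell$, that is, when $O/\mathfrak a=\mathbb Z/\ell^j$ for some $j$. In that case $\operatorname{nr}A=\bar AA$ lies in $RA\cap\mathbb Z_\ell=\ell^j\mathbb Z_\ell$. Therefore
$$[R:RA]=|\operatorname{nr}A|^{-2}\ge\ell^{2j}=[R:R\mathfrak a].$$
Since $R\mathfrak a\subset RA$, the two are equal. Finally, $[R+\mathbb Q_\ell:RA+\mathbb Q_\ell]=\ell^{2j}/\ell^j$. ∎

### Proof of Proposition 3.1

**Step 1: the new vector.** Let $\Phi$ be the characteristic function of the $U$-stable lattice of rows $R\oplus R^\perp$. Put $\sigma_1=\sigma|\cdot|^{3/2}$ and
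$$\phi(g)=\sigma_1(\operatorname{sim}g)\sum_{A\in R^\times\backslash D^\times}\Phi((0,A)g)\,\sigma_1(\operatorname{nr}A)\,\tau(A)^{-1}v.$$
The sum converges absolutely, since $R$ has $O(\ell^j)$ principal left ideals of index $\ell^{2j}$. It defines a $U$-fixed vector of the induced representation. We claim that
$$\phi(w)=\sum_{RA\subset R}\sigma_1(\operatorname{nr}A)\,\tau(A)^{-1}v=L(1,\tau\otimes\sigma)\,v.\tag{3.1}$$
For $\ell\nmid N$ this is Hecke's series, and for $\ell\mid N^-$ it is a geometric series.

For $\ell\mid N^+$, the $A\in R$ with non-unit upper left entry form a left $\mathrm{GL}_2(\mathbb Z_\ell)$-stable set. They contribute $0$, as $\tau$ has no spherical vector. The other $A$ have representatives $\left(\begin{smallmatrix}1&x\\0&\ell^j\end{smallmatrix}\right)$ with $x$ modulo $\ell^j$. The Kirillov formula gives $\sum_x\tau(A)^{-1}v=\eta(\ell)^jv$, and (3.1) follows.

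So $\phi$ is non-zero and is the new vector.

**Step 2: its Fourier transform.** Put $F(z)=\phi(wn(z))$. The invariant norm is $(\phi,\phi)=\int_{D_0}\|F(z)\|^2dz$, and
$$F(z)=\sum_{RA\subset R}\sigma_1(\operatorname{nr}A)\,\mathbf 1_{A^{-1}R^\perp}(z)\,\tau(A)^{-1}v.$$
Let $\widehat F$ be the $L^2$ Fourier transform with kernel $\psi(-\operatorname{tr}\xi z)$. The lattice $D_0\cap A^{-1}R^\perp$ has annihilator $RA+\mathbb Q_\ell$ in $D$, and volume $|N|^{-1}[R+\mathbb Q_\ell:RA+\mathbb Q_\ell]$. Transforming term by term and using Lemma 3.4 gives
$$\widehat F(S)=|N|^{-1}\sum_{O/\mathfrak a\ \rm cyclic}\sigma([O:\mathfrak a])\,[O:\mathfrak a]^{-1/2}\,v_{\mathfrak a},\tag{3.2}$$
where $v_{\mathfrak a}=\tau(A)^{-1}v$ if $R\mathfrak a=RA$. The number of ideals of index $\ell^j$ grows at most linearly in $j$. So (3.2) converges absolutely in the Hilbert completion of $\tau$.

We justify the termwise transform and show that $\widehat F$ is continuous near $S$. Let $F_j$ be the part of $F$ with $|\operatorname{nr}A|=\ell^{-j}$. The series $\sum F_j$ converges in $L^2$, because it is dominated by the function $F$ for trivial $\sigma$ and $\tau$, which is square-integrable. For $y\in\mathbb Z_\ell^\times$ and $k\in R^\times$ we have
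$$\widehat F_j(ykSk^{-1})=\tau(k)\widehat F_j(S).$$
These points form a neighbourhood of $S$, since $\mathbb Q_\ell S+[D,S]=D_0$. Thus $\sum\widehat F_j$ converges uniformly near $S$, as required.

**Step 3: the Bessel integral.** For $t\in K^\times$ we have $\phi(wn(z)t)=\tau(t)F(t^{-1}zt)$. By Plancherel,
$$(\Pi(n(z)t)\phi,\phi)=\int_{D_0}\psi(\operatorname{tr}\xi z)\,\bigl(\tau(t)\widehat F(t^{-1}\xi t),\widehat F(\xi)\bigr)\,d\xi.$$
Integrating against $\psi(-\operatorname{tr}Sz)$ over a large lattice averages the inner product over a small neighbourhood of $S$. By continuity, the limit is $(\tau(t)\widehat F(S),\widehat F(S))$. Hence
$$(\phi,\phi)\,I=(\widehat F(S),\widehat F(S))_\nu.$$

The $v_{\mathfrak a}$ are $T$-translates of finitely many vectors, so we may expand this using (3.2). If the multiplier ring $O'$ of $\mathfrak a$ is larger than $O$, then $O'^\times$ fixes $v_{\mathfrak a}$. Such terms vanish because $\nu$ is primitive. The remaining ideals are $aO$ with $a\in O^{\rm pr}$, and $v_{aO}=\tau(a)^{-1}v$. Therefore
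$$(\phi,\phi)\,I=|N|^{-2}\,|Z(\sigma)|^2\,(v,v)_\nu.\tag{3.3}$$

**Step 4: the norm.** Put $h(g)=\int_P\mathbf 1_{wU}(xg)\,dx$, using the left Haar measure on $P$ from (2.2). Both $h(g)$ and $\|\phi(g)\|^2$ are right $U$-invariant and transform under $P$ by its modulus. Since $G=PU$, they are proportional. Their integrals over $wn(D_0)$ are $\operatorname{vol}(U)$ and $(\phi,\phi)$. Also
$$h(w)=\operatorname{vol}(P\cap wUw)=\operatorname{vol}(NR^\perp\cap D_0)\,(1-\ell^{-1})\,\rho=|N|^2\rho/\zeta(1).$$
By (3.1),
$$\frac{\operatorname{vol}(U)}{(\phi,\phi)}=\frac{|N|^2\rho}{\zeta(1)\,|L(1,\tau\otimes\sigma)|^2\,(v,v)}.\tag{3.4}$$

Multiply (3.3) by (3.4) and insert Lemmas 3.2 and 3.3. The proposition follows, since the parameter of $\Pi$ gives
$$L(\tfrac12,\Pi\times\nu)=|L(\tfrac12,\sigma_K\nu^{-1})|^2\,L(\tfrac12,\tau\times\nu),$$
$$L(1,\Pi,\mathrm{Ad})=\zeta(1)\,|L(1,\sigma^2)|^2\,|L(1,\tau\otimes\sigma)|^2\,L(1,\tau,\mathrm{Ad}).\qquad∎$$

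## 4. The central value formula

**Theorem B.** *With $O,d,S,\nu$ as in §3 and $w_O=\#O^\times$,*
$$\Bigl|\sum_{t\in\operatorname{Pic}(O)}a(S;t)\,\nu(t)^{-1}\Bigr|^2=\frac{2^{2\kappa-3-s_\Pi}\,w_O^2\,|d|^{\kappa-1}}{N}\prod_\ell\delta_\ell\cdot\frac{\Lambda(\frac12,\Pi\times\nu)}{\Omega}.$$

*Proof.* Choose the identification at infinity so that $JS=\frac12\sqrt{|d|}\,1_2$. Then $T(\mathbb R)$ fixes $\phi_\infty$. The normalized matrix coefficient of a lowest weight vector of scalar weight $\kappa$, at translation by $X$, is $\det(1-iX/2)^{-\kappa}$. (In the bounded model it corresponds to a rotation-invariant holomorphic function, hence to a constant.)

Write $X=\left(\begin{smallmatrix}u+x&y\\y&u-x\end{smallmatrix}\right)$, so that $dX=2\,du\,dx\,dy$. Then
$$\begin{aligned}I_\infty&=2\int_{\mathbb R}e^{-2\pi i\sqrt{|d|}u}\int_{\mathbb R^2}\Bigl((1-\tfrac{iu}2)^2+\tfrac{x^2+y^2}4\Bigr)^{-\kappa}dx\,dy\,du\\&=\frac{8\pi}{\kappa-1}\int_{\mathbb R}(1-\tfrac{iu}2)^{2-2\kappa}e^{-2\pi i\sqrt{|d|}u}du=\frac{4(4\pi)^{2\kappa-1}}{\Gamma(2\kappa-1)}\,|d|^{\kappa-3/2}e^{-4\pi\sqrt{|d|}}.\end{aligned}$$
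Each successive integral converges absolutely for $\kappa\ge2$. The last equality is Fourier inversion of Euler's gamma integral.

The archimedean $L$-factors are
$$L(\tfrac12,\Pi_\infty\times\nu_\infty)=2^4(2\pi)^{-2\kappa}\Gamma(\kappa-1)^2,\qquad L(1,\Pi_\infty,\mathrm{Ad})=2^5(2\pi)^{-4\kappa-1}\Gamma(\kappa-1)^2\Gamma(2\kappa-1).$$
So $M_\infty=2(2\pi)^{2\kappa-1}/\Gamma(2\kappa-1)$, and
$$I_\infty/M_\infty=2^{2\kappa}|d|^{\kappa-3/2}e^{-4\pi\sqrt{|d|}}.$$

Let $h=\#\operatorname{Pic}(O)$, and let $\Sigma$ be the sum in the theorem. By (2.1), $B=(2/h)e^{-2\pi\sqrt{|d|}}\,\Sigma$. The product measure on $T(\mathbb Q)\backslash T(\mathbb A)$ has mass $2h/w_O$, so $C=w_O/h$. The class number formula reads
$$\Lambda(1,\chi_K)\prod_\ell\frac{L_\ell(1,\chi_d)}{L_\ell(1,\chi_K)}=\frac{2h}{w_O\sqrt{|d|}}.$$
Substituting these, (2.3) and Proposition 3.1 into (2.4), we get
$$\frac{4|\Sigma|^2}{h^2}=2^{-s_\Pi}\cdot\frac{w_O}{h}\cdot\frac{w_O\sqrt{|d|}}{2h}\cdot2^{2\kappa}|d|^{\kappa-3/2}\cdot\frac{\prod\delta_\ell}{N}\cdot\frac{\Lambda(\frac12,\Pi\times\nu)}{\Omega}.\qquad∎$$

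## 5. The theta element

### Fourier coefficients on ring class groups

The hypotheses on $N^\pm$ allow us to embed $K$ in $D$ with $K\cap R=O_K$. Take $S=\pm\sqrt{-\Delta}/2$, with $JS$ positive and scalar as in §4. Identify $R_p$ with $\operatorname{End}_{\mathbb Z_p}(O_{K,p})$. Put $O_n=\mathbb Z+p^nO_K$, and choose $b_n\in D_p^\times$ with $b_nO_{K,p}=O_{n,p}$.

For an invertible $O_n$-ideal $\mathfrak a=K\cap t\widehat O_n$, define
$$c_i(\mathfrak a)=a(p^{n+i}S;tb_n)\in\mathfrak o_E,\qquad \theta_n=\sum_{\mathfrak a\in\operatorname{Pic}(O_n)}c_0(\mathfrak a)[\mathfrak a].$$
The value $c_i(\mathfrak a)$ depends only on the class of $\mathfrak a$, and it vanishes for $i<0$.

Write $b_n\in g\widehat R^\times$ with $g\in D^\times$ of positive norm. The embedding $x\mapsto g^{-1}xg$ has order $O_n$. Applied to it, Theorem B computes $|\nu(\theta_n)|^2$ for primitive $\nu$, with $|d|=p^{2n}\Delta$.

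### Hecke relations

Let $A$ run over the $p+1$ classes, modulo $R_p^\times$ on the right, of elements of $R_p$ of reduced norm $p$. Put $L=D_0(\mathbb Q_p)\cap R_p$. The two spherical Hecke operators have the following standard coset representatives modulo the centre [RS, §6.1].

- The first has $n(z)m(1,p)$ for $p^3$ values of $z\in L$; $n(z)m(A,1)$ for $p$ values of $z\in L$ for each $A$; and $m(1,p^{-1})$.
- The second has $n(z)m(A,p)$ for $p^3$ values of $z\in L$ for each $A$; the elements $m(A,p^{-1})$; and $n(z/p)$ for the $p^2-1$ non-zero $z\in L/pL$ with $\operatorname{nr}z=0$.

By the definition of the Hecke polynomial, their eigenvalues are $p^{3-\kappa}e_1$ and $p^{5-2\kappa}e_2-p^2-1$. If the binary form $b^{-1}\xi b$ is integral at $p$, then (2.1) gives
$$e_1a(\xi;b)=a(p\xi;b)+r\sum_Aa(\xi;bA)+q\,a(\xi/p;b).\tag{5.1}$$
Suppose the form is also primitive at $p$, with $1+\chi$ zeros on $\mathbb P^1(\mathbb F_p)$. The elements $n(z/p)$ then contribute the character sum $p(1+\chi)-(p+1)$. So
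$$(e_2-q-\chi r^2)\,a(\xi;b)=r\sum_Aa(p\xi;bA)+rq\sum_Aa(\xi/p;bA).\tag{5.2}$$

Take $b=tb_n$, corresponding to $\mathfrak a$. For $\xi=p^nS$ we have $\chi=\chi_K(p)$ if $n=0$, and $\chi=0$ otherwise. The elements $bA$ correspond to the sublattices of index $p$ in $\mathfrak a$.

Of these, $p-\chi$ are invertible $O_{n+1}$-ideals $\mathfrak b$. We call them the *children* of $\mathfrak a$, and write $\mathfrak b^-=\mathfrak bO_n=\mathfrak a$. They cover the fibre of $\operatorname{Pic}(O_{n+1})\to\operatorname{Pic}(O_n)$ over $\mathfrak a$ once if $n\ge1$, and $w_K/2$ times if $n=0$. The remaining sublattice is $p\mathfrak a^-$ if $n\ge1$. If $n=0$, the remaining ones are $\mathfrak p\mathfrak a$ for the primes $\mathfrak p$ of norm $p$.

Define
$$(h_1,h_2,h_3)(\mathfrak a)=\begin{cases}\bigl(r\,c_1(\mathfrak a^-),\ rq\,c_0(\mathfrak a^-),\ r\,c_2(\mathfrak a^-)\bigr),&n\ge1,\\ \bigl(r\sum_{\mathfrak p}c_0(\mathfrak p\mathfrak a),\ \chi r^2c_0(\mathfrak a),\ r\sum_{\mathfrak p}c_1(\mathfrak p\mathfrak a)\bigr),&n=0.\end{cases}$$
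Apply (5.1) to $p^nS$ and $p^{n+1}S$, and (5.2) to $p^nS$. Omitting the argument $\mathfrak a$, and summing over its children $\mathfrak b$, we obtain
$$\begin{aligned}e_1c_0&=c_1+h_1,\\ e_1c_1&=c_2+r\textstyle\sum_{\mathfrak b}c_0(\mathfrak b)+h_3+qc_0,\\ (e_2-q)c_0&=r\textstyle\sum_{\mathfrak b}c_0(\mathfrak b)+h_2+h_3.\end{aligned}\tag{5.3}$$

### Stabilization

Put $s=\alpha+\beta$ and $\omega=q/(\alpha\beta)=pr/\lambda$. Then
$$e_1=(1+\omega)s,\qquad e_2=\alpha\beta+\omega s^2+\omega q.$$
The roots $\alpha,\beta$ have valuation at most $\kappa-2$, and the other two have valuation at least $\kappa-1$. So $\{\alpha,\beta\}$ is Galois-stable over $E$, and $s,\omega,\lambda^{\pm1}$ lie in $\mathfrak o_E$. Define the $\mathfrak o_E$-valued functions
$$H=c_2-\omega s\,c_1+(1+\omega)q\,c_0,\qquad c^\dagger(\mathfrak b)=c_0(\mathfrak b)-\lambda^{-1}H(\mathfrak b^-).$$
By (5.3), $c_1=e_1c_0-h_1$ and $c_2=e_1c_1-e_2c_0+h_2$. Hence
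$$H=(s^2-\alpha\beta+q)c_0-sh_1+h_2.$$
The last line of (5.3) now gives the main identity:
$$\begin{aligned}r\sum_{\mathfrak b}c^\dagger(\mathfrak b)&=(e_2-q)c_0-h_2-h_3-(p-\chi)\frac r\lambda H\\&=\alpha\beta\,c_0+\omega s\,h_1-(1+\omega)h_2-h_3+\frac{\chi r^2}{\alpha\beta}H.\end{aligned}\tag{5.4}$$

**Proposition 5.1.** *The elements*
$$\Theta_n=\frac{w_K}2\,\lambda^{-n}\sum_{\mathfrak b\in\operatorname{Pic}(O_n)}c^\dagger(\mathfrak b)[\mathfrak b]\in\mathfrak o_E[\operatorname{Pic}(O_n)],\qquad n\ge1,$$
*are compatible under projection. Let $\Theta$ be the image of their limit in $\mathfrak o_E[[\Gamma^-]]$. For $\nu$ of conductor $p^n$,*
$$\nu(\Theta)=\begin{cases}\frac{w_K}2\lambda^{-n}\,\nu(\theta_n),&n\ge1,\\ e(\nu)\,\nu(\theta_0),&n=0.\end{cases}$$

*Proof.* For $n\ge1$ the right side of (5.4) is $\alpha\beta\,c_0(\mathfrak a)-rH(\mathfrak a^-)=r\lambda\,c^\dagger(\mathfrak a)$. This is the compatibility.

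If $\nu$ has conductor $p^n>1$, it is orthogonal to the function $\mathfrak b\mapsto H(\mathfrak b^-)$, which factors through $\operatorname{Pic}(O_{n-1})$. This gives the first value.

If $\nu$ is unramified, multiply (5.4) for $n=0$ by $\nu(\mathfrak a)$ and sum over $\operatorname{Pic}(O_K)$. The left side becomes $\alpha\beta\,\nu(\Theta_1)$. Put $y=\chi r^2$ and $x=r\sum\nu(\mathfrak p)=r\sum\nu(\mathfrak p)^{-1}$, summed over the primes of norm $p$. Then $c_0,h_1,h_2,h_3$ become $\nu(\theta_0)$ times $1,\ x,\ y,\ x(e_1-x)$ respectively. So the right side becomes $\nu(\theta_0)$ times
$$\alpha\beta-sx+x^2-2y+\frac{y(s^2-sx+y)}{\alpha\beta}=\Bigl(\alpha-x+\frac y\alpha\Bigr)\Bigl(\beta-x+\frac y\beta\Bigr)=\alpha\beta\,e(\nu).\qquad∎$$

## 6. Proof of Theorem A

It remains to pass from $|\nu(\theta_n)|^2$ to $\nu(\theta_n)^2$.

Choose $j\in D^\times$ with $jx=\bar xj$ for $x\in K$. At infinity $j$ is a multiple of a reflection. The rational element $m(j,-1)$ preserves $\psi(\operatorname{tr}Sz)$. Its real component fixes $i1_2$ and acts on $\phi$ by $(-1)^\kappa$. Hence
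$$a(p^nS;jb)=(-1)^\kappa a(p^nS;b).$$

For each $\ell$ choose $j_\ell\in K_\ell^\times j$ normalizing $R_\ell$, as follows:

- if $\ell\nmid N$, take conjugation, viewed as an element of $R_\ell=\operatorname{End}(O_{K,\ell})$;
- if $\ell\mid N^+$, take $\left(\begin{smallmatrix}0&1\\ \ell&0\end{smallmatrix}\right)$ in the model of Lemma 3.3;
- if $\ell\mid N^-$, take $j$.

Put $\hat\jmath=(j_\ell)$ and write $j=t_0\hat\jmath$ with $t_0\in\widehat K^\times$. The element $\hat\jmath$ normalizes $U$ and has central square, so it acts on $\phi$ by a sign. Since $O_n$ is stable under conjugation,
$$jtb_n\in\bar t\,t_0\,b_n\,\hat\jmath\,\widehat R^\times.$$
Thus $c_0(t)=\epsilon\,c_0(\bar tt_0)$, with a sign $\epsilon$ independent of $n$ and $t$. The coefficients are real and $[\bar t]=[t]^{-1}$, so $\nu(\theta_n)=\epsilon\,\nu(t_0)\overline{\nu(\theta_n)}$. With $\gamma$ the image of $t_0$ in $\Gamma^-$, this says
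$$\nu(\theta_n)^2=\epsilon\,\nu(\gamma)\,|\nu(\theta_n)|^2.\tag{6.1}$$

Now combine (6.1), Proposition 5.1 and Theorem B. For $n\ge1$ we have $w_{O_n}=2$ and $|d|^{\kappa-1}=p^{2n(\kappa-1)}\Delta^{\kappa-1}$. For $\ell\mid(N^-,\Delta)$ we have $\nu(\mathfrak l)=1$, because $[\mathfrak l]^2=1$ and $\Gamma^-$ is torsion-free. In all cases we obtain
$$\nu(\Theta)^2=\epsilon\,\nu(\gamma)\,\mathcal L(\nu).$$

If $p$ is odd, every element of $\Gamma^-$ is a square. Multiplying $\Theta$ by a group element then changes $\gamma$ to $[\mathfrak N]^{-1}$.

If $N^-=1$, choose the embedding so that $D=\operatorname{End}_{\mathbb Q}(K)$ and $R=\operatorname{End}(O_K)\cap\operatorname{End}(\mathfrak N)$. This is possible because $O_K/\mathfrak N\simeq\mathbb Z/N$. Let $j$ be complex conjugation. We may take $j_\ell=j$ for $\ell\nmid N$, and $j_\ell=\varpi_\ell j$ for $\ell\mid N$, where $\varpi_\ell$ generates $\mathfrak N_\ell$. Indeed, $\varpi_\ell j$ carries $O_{K,\ell}$ to $\mathfrak N_\ell$ and $\mathfrak N_\ell$ to $\ell O_{K,\ell}$, so it normalizes $R_\ell$. Then $\gamma=[\mathfrak N]^{-1}$, for every $p$. ∎

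Finally we show that the provisos of §1.2 are forced. If $\mathcal L$ vanishes identically, then $\Theta_f=0$ solves (HY). Otherwise the following applies.

**Proposition 6.1.** *Suppose $\Theta\ne0$. Put $c=\epsilon\,\epsilon_{N^-}\alpha^6$ and $\gamma'=(\gamma[\mathfrak N])^{-1}$. Then (HY) has a solution in $\mathfrak o_E[[\Gamma^-]]$ if and only if $c$ is a square in $E$ and $\gamma'$ is a square in $\Gamma^-$. The solutions are then $\pm\sqrt c\,\sqrt{\gamma'}\,\Theta$.*

*Proof.* By Theorem A, (HY) is equivalent to $\Theta_f^2=c\gamma'\Theta^2$. This gives sufficiency and the list of solutions.

Conversely, suppose $\Theta_f$ exists. Then $c\in\mathfrak o_E$. The ring $\mathfrak o_E[[\Gamma^-]]\simeq\mathfrak o_E[[X]]$ is a normal domain, so it contains $\Theta_f/\Theta$, a square root of $c\gamma'$. Applying the trivial character shows that $c$ is a square in $E$. By normality again, $\gamma'=(1+X)^k$ is a square in $\mathfrak o_E[[X]]$. If $p=2$, its linear coefficient $k$ must then vanish in the residue field, so $k\in2\mathbb Z_2$. If $p$ is odd, $\gamma'$ is automatically a square. ∎

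## References

[An] A. N. Andrianov, *Euler products corresponding to Siegel modular forms of genus 2*, Russian Math. Surveys 29 (1974).

[BD] M. Bertolini and H. Darmon, *Heegner points on Mumford–Tate curves*, Invent. Math. 126 (1996).

[CMS] F. Comtat, J. Marzec-Ballesteros and A. Saha, *Bounds on Fourier coefficients and global sup-norms for Siegel cusp forms of degree 2*, arXiv:2307.07376.

[DPSS] M. Dickson, A. Pitale, A. Saha and R. Schmidt, *Explicit refinements of Böcherer's conjecture for Siegel modular forms of squarefree level*, J. Math. Soc. Japan 72 (2020); arXiv:1512.07204.

[FM] M. Furusawa and K. Morimoto, *On the Gross–Prasad conjecture with its refinement for (SO(5), SO(2)) and the generalized Böcherer conjecture*, Compositio Math. 160 (2024); arXiv:2205.09503.

[HY] M.-L. Hsieh and S. Yamana, *Bessel periods and anticyclotomic $p$-adic spinor $L$-functions*, arXiv:1810.03231.

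[Liu] Y. Liu, *Refined global Gan–Gross–Prasad conjecture for Bessel periods*, J. reine angew. Math. 717 (2016).

[Qiu] Y. Qiu, *The Bessel period functional on SO(5): the nontempered case*, arXiv:1312.5793.

[RS] B. Roberts and R. Schmidt, *Local Newforms for GSp(4)*, Lecture Notes in Math. 1918, Springer, 2007.

[Sch] R. Schmidt, *Packet structure and paramodular forms*, Trans. Amer. Math. Soc. 370 (2018), 3085–3112.

[Su] T. Sugano, *On holomorphic cusp forms on quaternion unitary groups of degree 2*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 31 (1985).
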